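\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\P}(1)}
\newcommand{\Rn}{\mathfrak R_0}
\DeclareMathOperator{\spr}{spr}

\title{A Law of Large Numbers for SIR on Arbitrary Graphs\\ with Random Shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the susceptible-infected-recovered (SIR) epidemic, with general infectious periods and contact times, on a network obtained by adding a sparse stochastic block model (the shortcuts) to an arbitrary locally convergent graph (the base). The base may have geometry and clustering, and may sustain an epidemic on its own. The epidemic starts from one vertex, or from $o(n)$ vertices.

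We prove that the final size obeys a law of large numbers (LLN) for every base. From random seeds, we prove that the entire trajectory converges after a time shift to a deterministic curve whenever the shortcuts raise the exponential growth rate of the epidemic. For worst-case seeds we find a threshold $\lambda_c$, depending only on the base: this LLN holds for all initial conditions if the growth rate exceeds $\lambda_c$, and fails for some if it is below $\lambda_c$. Every supercritical epidemic over a base with a transitive local limit, or over a random geometric graph, lies above the threshold, however low the density of shortcuts. This includes the Newman--Watts small world in every dimension.

The proofs rest on (i) a pathwise renewal inequality for the force of infection, valid from a bounded number of cases up to a linear number, and (ii) the uniqueness of the solution of the limiting equations that emerges from the disease-free state at time $-\infty$.
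\end{abstract}

\section{Introduction}

Since the work of Kermack and McKendrick \cite{KM}, epidemics have been described by deterministic curves. An actual outbreak begins with a few cases and spreads at random over a contact network. To justify the deterministic description, one has to show that the early randomness decides only whether and when the outbreak happens, and has no effect on its shape. Theorems of this kind are known for homogeneously mixing and multi-type populations and for the configuration model \cite{BR,JLW,BHK}.

These networks are locally tree-like. Real contact networks are not: people share households and workplaces, and most of their contacts live nearby. Local graph limits can accommodate such structure, and they yield a law of large numbers (LLN) for the trajectory when a positive fraction of the vertices is initially infected at random \cite{ABHS,CR,MHZ}. Borgs, Huang and Ikeokwu \cite{BHI}, in their study of SIR on the stochastic block model (SBM), explain why this does not reach epidemics with few initial cases. By the time such an epidemic occupies a small fraction of the network, the infected set looks nothing like a random sample. Thus one has had to choose between a general network and a realistic initial condition.

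In this paper we treat both at once. We take an arbitrary locally convergent graph, the \emph{base}, and add to it the edges of a sparse SBM, the \emph{shortcuts}. A base without edges gives the model of \cite{BHI}, and a lattice gives the small world of Newman and Watts \cite{NW}. We prove three main results.
\begin{itemize}
\item The final size obeys a LLN for every base and every initial condition of size $o(n)$ (Theorem~\ref{thm:final}).
\item From random seeds, the whole trajectory obeys a LLN as soon as the growth rate $\lambda$ of the epidemic exceeds the mean growth rate on the base alone (Theorem~\ref{thm:random}). The limiting curve depends on the base only through its local limit.
\item For arbitrary seeds, the validity of this LLN has a threshold at $\lambda=\lambda_c$, where $\lambda_c$ is the fastest exponential rate at which an epidemic on the base alone can rise to linear size (Theorem~\ref{thm:threshold}).
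\end{itemize}
We then show that $\lambda>\lambda_c$ holds automatically for all bases with a transitive local limit, amenable or not, and for bases of subexponential growth (Corollary~\ref{cor:examples}). To our knowledge the LLN for the trajectory from a single seed is new already for the Markovian SIR epidemic on the two-dimensional Newman--Watts graph.

The main difficulty is that the base can carry the infection over unbounded distances. Some vertices infected at the height of the epidemic are reached along base paths that started at a time of order $\log n$ earlier, and the local limit says nothing about the graph on that scale. We therefore do not try to couple the early phase to a branching process. We prove only a one-sided statement, namely that the force of infection grows at least at any rate $a<\lambda$ until it is macroscopic. This needs only bounded neighborhoods, so it holds for every base. Read backwards from the height of the epidemic, it says that the remote past is exponentially small. If the base cannot amplify so small an input, every limit point of the trajectory solves a closed system of equations on the whole real line, and this system has one solution up to translation.

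Section~\ref{sec:results} contains the model, the results and a review of related work. Section~\ref{sec:prelim} sets up the coupling we use, and Section~\ref{sec:bounds} proves the estimates that hold for every base. The final size is treated in Section~\ref{sec:final}, the trajectory in Section~\ref{sec:curve}, and the bounds on $\lambda_c$ in Section~\ref{sec:examples}. Section~\ref{sec:discussion} gives an example in which both sides of the threshold occur. The limiting equations are solved in the appendix.

\section{Notation and Statements of Results}\label{sec:results}

\subsection{Notation}

We write $[K]=\{1,\dots,K\}$. Vectors in $\R^K$ are row vectors, $|\cdot|$ is their $\ell^1$-norm, and inequalities between them hold componentwise. The spectral radius of a matrix $M$ is $\spr M$; for an irreducible matrix with an infinite entry we set $\spr M=\infty$. Limits are taken as the number $n$ of vertices tends to infinity, possibly along a subsequence, and $\op$ denotes a term that tends to $0$ in probability. The letter $Z$ denotes a non-negative random variable that depends on $n$ and is bounded in probability. Like the constants $C$ and $c$, it may change from line to line. Inequalities involving $Z$ are meant to hold with high probability, simultaneously for all times.

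\subsection{Model Definition}

The base is a deterministic graph $G_n$ on $[n]$ whose vertices have labels $k(v)\in[K]$. Let $V_k$ be the set of vertices with label $k$, and $n_k=|V_k|$. Balls $B_r(v)$ and neighborhoods $B_r(S)$ refer to graph distance in the base. The following is assumed throughout.

\begin{assumption}\label{ass:local}
The labeled graphs $G_n$ converge locally \cite{BS} to a random, connected, locally finite, rooted labeled graph $(G,o)$. That is, for each $r$ the law of the $r$-ball around a uniform vertex converges to that of $B_r(o)$. Moreover $\rho_k=\P(k(o)=k)>0$ for all $k$.
\end{assumption}

\begin{definition}[Network]
Let $W\neq0$ be a symmetric, non-negative, irreducible $K\times K$ matrix. The network is obtained from $G_n$ by adding a \emph{shortcut} between $u$ and $v$ with probability $W_{k(u)k(v)}/n$, independently for all pairs. A shortcut may be parallel to a base edge.
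\end{definition}

\begin{definition}[Epidemic]
Each vertex $u$ has an infectious period $P_u\in(0,\infty]$ whose law depends only on $k(u)$. Each oriented edge $(u,v)$ has a contact time $\xi_{uv}\in(0,\infty]$ whose law depends only on $k(u)$, $k(v)$ and on whether the edge is a base edge or a shortcut. These variables are independent. The \emph{delay} $w_{uv}$ equals $\xi_{uv}$ if $\xi_{uv}<P_u$, and $\infty$ otherwise. A vertex $u$ infected at time $T_u$ infects its neighbor $v$ at time $T_u+w_{uv}$ if $v$ is still susceptible, and recovers at time $T_u+P_u$.

An \emph{initial condition} consists of a set $U^0$ of immune vertices, a disjoint set $U^1$ of imported cases, and times $t_v\ge0$ for $v\in U^1$. Immune vertices are never infected, and $v\in U^1$ is infected at time $t_v$ unless it was infected before. The \emph{size} of the initial condition is $|U^0|+|U^1|$. It may depend on $G_n$, but not on the shortcuts, periods or contact times.
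\end{definition}

Let $Q_{k\ell}$ be the distribution function of the contact time on a shortcut from label $k$ to label $\ell$. We assume that it is continuous, and put
\[
A_{u\ell}(t)=W_{k(u)\ell}\,Q_{k(u)\ell}(t\wedge P_u),\qquad \mu_{k\ell}(t)=\E A_{u\ell}(t)\quad (u\in V_k).
\]
We also assume that $\mu_{k\ell}(\infty)>0$ whenever $W_{k\ell}>0$. The Markovian SIR model, with infection rate $\eta$ and recovery rate $\gamma$, is a special case. So are the SI model and models whose rates depend on the communities. The quantities of interest are the cumulative incidence and the prevalence,
\[
F^n_k(t)=\frac1n\big|\{v\in V_k:T_v\le t\}\big|,\qquad I^n_k(t)=\frac1n\big|\{v\in V_k:T_v\le t<T_v+P_v\}\big| ,
\]
and the final size $F^n(\infty)=\lim_{t\to\infty}F^n(t)$.

\subsection{Statements of Results}

Let $d(u,v)$ be the infimum of the total delay over all base paths from $u$ to $v$, with $d(v,v)=0$. We use the same notation in $G_n$ and in $G$. \emph{In all sums, terms with infinite delay are omitted.} For $s\ge0$ let
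\[
\chi_n(s)=\frac1n\,\E\sum_{u,v\in[n]}e^{-sd(u,v)},\qquad \chi(s)=\E\sum_{v\in G}e^{-sd(v,o)} ,
\]
and define the matrices
\begin{equation}\label{eq:Gamma}
\Gamma_{\ell j}(t)=\E\sum_{v:\,k(v)=\ell}\mu_{k(o)j}\big(t-d(v,o)\big),\qquad
M_{\ell j}(s)=\E\Big[\hat\mu_{k(o)j}(s)\sum_{v:\,k(v)=\ell}e^{-sd(v,o)}\Big],
\end{equation}
where $\hat\mu_{kj}(s)=\int e^{-st}d\mu_{kj}(t)$. Thus $M$ is the Laplace transform of $\Gamma$, and it is irreducible. The reproduction number and the growth rate are
\[
\Rn=\spr M(0)\in(0,\infty],\qquad \lambda=\sup\{s\ge0:\spr M(s)>1\}.
\]
If $\Rn>1$ then $\lambda>0$, by monotone convergence. If $\chi(0)=\infty$, as happens when the epidemic is supercritical on the base, then $\Rn=\infty$ for every $W$.

We begin with the final size. Consider the equation
\begin{equation}\label{eq:final}
z_k=\Phi_k(z):=\E\Big[\1_{k(o)=k}\Big(1-\exp\Big\{-\sum_{v:\,d(v,o)<\infty}\big(z\mu(\infty)\big)_{k(v)}\Big\}\Big)\Big],\qquad k\in[K].
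\end{equation}
The local limit of the whole network is obtained from $(G,o)$ as follows. Each vertex of label $k$ is joined, for each $\ell$, to the roots of a Poisson$(W_{k\ell}\rho_\ell)$ number of independent copies of $(G,o)$ conditioned on $k(o)=\ell$, and this is repeated in the new copies. Let $\pi$ be the probability that an epidemic started at the root of this network infects infinitely many vertices.

\begin{theorem}[Final Size]\label{thm:final}
Consider any initial conditions of size $o(n)$.
\begin{enumerate}[(i)]
\item If $\Rn\le1$, then $F^n(\infty)\to0$ in probability.
\item If $\Rn>1$, then \eqref{eq:final} has a unique non-zero solution $z\in[0,1]^K$. On the event $\mathcal O_n=\{|F^n(\infty)|\ge|z|/2\}$ we have $F^n(\infty)=z+\op$. On its complement, the total number of infected vertices is bounded in probability.
\item If $\Rn>1$ and the epidemic starts from one uniformly chosen vertex, then $\P(\mathcal O_n)\to\pi>0$.
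\end{enumerate}
\end{theorem}

The trajectory is described by two non-decreasing functions $F,\Lambda:\R\to\R_+^K$, the cumulative incidence and the cumulative force of infection through shortcuts. They satisfy
\begin{align}
F_k(t)&=\Psi_k[\Lambda](t):=\E\Big[\1_{k(o)=k}\Big(1-\exp\Big\{-\sum_{v\in G}\Lambda_{k(v)}\big(t-d(v,o)\big)\Big\}\Big)\Big],\label{eq:F}\\
\Lambda_\ell(t)&=(F*\mu)_\ell(t):=\sum_k\int_0^\infty F_k(t-x)\,d\mu_{k\ell}(x).\label{eq:Lambda}
\end{align}

\begin{assumption}\label{ass:malthus}
$\Rn>1$, and $\chi(s)<\infty$ for some $s\in(0,\lambda)$.
\end{assumption}

Under this assumption $\spr M(\cdot)$ is continuous and strictly decreasing to $0$ on $[s,\infty)$, so $\lambda<\infty$ and $\spr M(\lambda)=1$.

\begin{proposition}[Limiting Curve]\label{prop:curve}
Under Assumption~\ref{ass:malthus}, equations \eqref{eq:F}--\eqref{eq:Lambda} have a non-decreasing solution with $F(-\infty)=0$ and $F\not\equiv0$, and it is unique up to a translation of time. It has the form $F_k(t)=\rho_k\big(1-\E\exp\{-e^{\lambda t}Y_k\}\big)$, where the $Y_k$ are finite, non-negative random variables that are not almost surely zero. Moreover $F(\infty)=z$.
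\end{proposition}

In particular $F$ and $\Lambda$ are continuous and strictly increasing. We fix the translation by $|F(0)|=|z|/2$, and set $I_k(t)=F_k(t)-\E F_k(t-P_u)$ for $u$ of label $k$. On $\mathcal O_n$, let $\tau_n$ be the first time at which $|F^n|\ge|z|/2$. We say that \emph{the LLN holds} for a sequence of initial conditions if for all $\eps>0$,
\begin{equation}\label{eq:LLN}
\P\Big(\mathcal O_n\ \text{and}\ \sup_{t\in\R}\big(|F^n(\tau_n+t)-F(t)|+|I^n(\tau_n+t)-I(t)|\big)>\eps\Big)\to0 .
\end{equation}

\begin{theorem}[Law of Large Numbers for Random Seeds]\label{thm:random}
Suppose that $\Rn>1$ and that $\limsup_n\chi_n(s)<\infty$ for some $s\in(0,\lambda)$. Infect $J_n$ uniformly chosen vertices at time $0$, where $1\le J_n=o(n)$. Then Assumption~\ref{ass:malthus} is satisfied and the LLN holds.
\end{theorem}

The infimum of the $s$ with $\limsup_n\chi_n(s)<\infty$ is the mean growth rate of an epidemic on the base started from a uniform vertex. So the hypothesis says that the shortcuts make the epidemic strictly faster.

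For worst-case seeds a different rate matters. The \emph{base epidemic} is the epidemic with all shortcuts removed. We write $\beta_n(t)$ for the fraction of vertices it has infected by time $t$.

\begin{definition}\label{def:attain}
A rate $a>0$ is \emph{attainable} if there are $c>0$ and initial conditions of size $o(n)$ such that, for infinitely many $n$, with probability at least $c$ there is a time $u$ with
\begin{equation}\label{eq:attain}
\beta_n(u)\ge c\qquad\text{and}\qquad \beta_n(t)\le c^{-1}e^{-a(u-t)}\quad\text{for all }t\le u .
\end{equation}
We let $\lambda_c$ be the supremum of the attainable rates, with $\lambda_c=0$ if there are none.
\end{definition}

Note that $\lambda_c$ does not depend on $W$.

\begin{theorem}[Threshold for Arbitrary Seeds]\label{thm:threshold}
Let Assumption~\ref{ass:malthus} hold.
\begin{enumerate}[(i)]
\item If $\lambda>\lambda_c$, the LLN holds for every sequence of initial conditions of size $o(n)$.
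\item If $\lambda<\lambda_c$, the LLN fails for some sequence of initial conditions of size $o(n)$.
\end{enumerate}
\end{theorem}

Both cases occur, as we show in Section~\ref{sec:tree}. For the following bases only the first does.

\begin{corollary}\label{cor:examples}
Let $\Rn>1$. In each of the following cases Assumption~\ref{ass:malthus} is satisfied and $\lambda>\lambda_c$, so that the LLN holds for all initial conditions of size $o(n)$.
\begin{enumerate}[(i)]
\item $G$ is a fixed graph whose label-preserving automorphisms have finitely many orbits.
\item $\E|B_j(o)|^4=e^{o(j)}$, and the expected number of self-avoiding paths of length $j$ from $o$ is at most $C^j$.
\item $\chi(0)<\infty$.
\item The degrees of $G$ are at most $\Delta$, the epidemic is Markovian with the same rates on all edges, and the shortcuts form an Erd\H os--R\'enyi graph with mean degree $W>\Delta-1$.
\end{enumerate}
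\end{corollary}

\begin{remark}
Case (i) covers tori and boxes in $\mathbb Z^d$, regular graphs of diverging girth, and every locally convergent sequence of Cayley graphs. Case (ii) covers random geometric graphs: by the Mecke formula their expected path counts are exponential in $j$, and $|B_j(o)|-1$ is dominated by a Poisson variable with polynomial mean. Case (iii) covers households whose size-biased mean is finite. Theorem~\ref{thm:final} and the corollary apply to random bases that converge locally in probability, by conditioning on the base along almost surely convergent subsequences.
\end{remark}

\subsection{Related Work}

When the base has no edges and the epidemic is Markovian, Borgs, Huang and Ikeokwu \cite{BHI} prove a LLN for the trajectory from a linear number of seeds, and for the final size from $o(n)$ seeds. The time-shifted trajectory from few seeds was obtained by Barbour and Reinert \cite{BR} for several locally branching models, and by Janson, Luczak and Windridge \cite{JLW} and Bhamidi, van der Hofstad and Komj\'athy \cite{BHK} for the configuration model. The description of the curve through the limit variable of a backward branching process, as in Proposition~\ref{prop:curve}, comes from \cite{BR}.

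The closest results for small worlds are the following. Komj\'athy and Vadon \cite{KV} obtain the epidemic curve of the Markovian SI model on a cycle with Erd\H os--R\'enyi shortcuts, where the exploration is a two-type branching process. Chatterjee and Durrett \cite{CD} and Barbour and Reinert \cite{BRg} treat continuum models in which the local spread consists of deterministically growing balls. These papers also identify the law of the time shift, which we do not.

Our model has two levels of mixing in the sense of Ball, Mollison and Scalia-Tomba \cite{BMS} and Ball and Neal \cite{BN}. Our $\Rn$ and equation \eqref{eq:final} are their threshold parameter and final size equation, written for a general local limit. What Theorem~\ref{thm:final} adds is that local convergence is the only hypothesis needed. A deterministic limit for a model with households and workplaces is derived in \cite{Ku}.

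For general graphs, the results of \cite{ABHS,CR,MHZ} on trajectories require a positive fraction of random seeds; they are applied to small worlds in \cite{AIS}. Alimohammadi, Borgs and Saberi \cite{ABS} allow a single seed on expanders, and obtain the probability and final size of an outbreak when the infectious period is constant.

We borrow several tools. The coupling in Section~\ref{sec:sellke} is Sellke's construction \cite{Se}. The appendix uses the theorem of Alsmeyer, Biggins and Meiners \cite{ABM} on the smoothing transform, a truncation in the spirit of Liu \cite{Liu}, and the reduction to one type of Doney \cite{Do}. The proof of Corollary~\ref{cor:examples}(i) adapts a classical finite-size argument from percolation, see \cite{DT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Consequences of Local Convergence}

The \emph{clocks} of a vertex $u$ are its period $P_u$ and the contact times on the base edges leaving it. We also give each vertex an independent Exp$(1)$ \emph{threshold} $X_u$. Let $d_r(u,v)$ be the least total delay of a base path from $u$ to $v$ with at most $r$ edges. For $L\le\infty$, let $\alpha(r,L)$ be the probability that in $G$ some self-avoiding path with $r$ edges ends at $o$ and has a finite total delay of at most $L$. Every vertex $v$ on such a path has $d(v,o)\le L$, so Markov's inequality gives
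\begin{equation}\label{eq:alpha}
\alpha(r,L)\le e^{sL}\chi(s)/r,\qquad \alpha(r,\infty)\le\chi(0)/r .
\end{equation}
We will also use the mass transport principle for local limits \cite{AL}, which allows us to exchange the roles of $o$ and $v$ in expected sums over $v$. For example, $\chi(s)=\E\sum_ve^{-sd(o,v)}$.

\begin{lemma}\label{lem:local}
Fix $r$.
\begin{enumerate}[(a)]
\item For every $\eps>0$ there is $\delta>0$ such that for large $n$, every set with $|S|\le\delta n$ has $|B_r(S)|\le\eps n$.
\item The average over $v\in[n]$ of a bounded measurable function of $B_r(v)$, with its labels, clocks and thresholds, converges in probability to the expectation of this function in $(G,o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any vertex $u$ is within distance $r$ of at most $m$ vertices $v$ with $|B_{2r}(v)|\le m$, because $B_r(u)\subset B_{2r}(v)$ for each such $v$. Hence $|B_r(S)|\le m|S|+|\{v:|B_{2r}(v)|>m\}|$, which gives (a). In (b) the mean converges by Assumption~\ref{ass:local}. The variance tends to $0$ because, by (a), the balls around two independent uniform vertices are disjoint with high probability.
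\end{proof}

\subsection{Coupling the Epidemic and the Shortcuts}\label{sec:sellke}

Define the cumulative force of infection on label $\ell$ by
\[
\Lambda^n_\ell(t)=-\sum_{u:\,T_u\le t}\log\Big(1-\frac1nA_{u\ell}(t-T_u)\Big).
\]
The functions $\Lambda^n$ are non-decreasing, uniformly bounded and equicontinuous, since the $Q_{k\ell}$ are uniformly continuous.

\begin{lemma}\label{lem:sellke}
The joint law of the infection times and the clocks is unchanged if we remove the shortcuts and instead infect each susceptible vertex $v$ when $\Lambda^n_{k(v)}$ reaches $X_v$.
\end{lemma}

\begin{proof}
When $u$ is infected, reveal its clocks, and draw the shortcuts from $u$ to the vertices that are still susceptible, together with their contact times. No pair is drawn twice. Given $P_u$, the probability that $u$ has not contacted such a vertex $v$ through a shortcut by time $t$ is $1-A_{uk(v)}(t-T_u)/n$, independently over pairs. So the susceptible vertices are contacted independently, with the continuous cumulative hazards $\Lambda^n_{k(v)}$. The thresholds produce the same hazards.
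\end{proof}

We use this construction from now on, and generate the thresholds as follows. For each $\ell$, let $y^\ell_1<y^\ell_2<\cdots$ be a unit rate Poisson process and let $x^\ell_1,x^\ell_2,\dots$ be i.i.d.\ uniform in $V_\ell$, all independent of each other and of the clocks. Put $X_v=\min\{y^\ell_i/n_\ell:x_i^\ell=v\}$. We say that the $i$th \emph{hit} on label $\ell$ lands on $x^\ell_i$, at the time $h^\ell_i$ when $n_\ell\Lambda^n_\ell$ reaches $y^\ell_i$.

Every infection is caused by an importation, a hit, or a base edge, with ties broken arbitrarily. Tracing the infection of $v$ back along base edges, we arrive at a vertex infected by an importation or a hit. We call it the \emph{entry point} of $v$, and the base path from it to $v$ the \emph{lineage} of $v$.

The clocks of $u$ play no role until after time $T_u$. Therefore, if we list the infected vertices of label $k$ in order of infection, their periods form the initial segment of an i.i.d.\ sequence. We repeatedly use the following consequence of Azuma's inequality and a union bound: if uniformly bounded variables have conditional means at least $b+\eps$ given the past, then the sum of the first $N$ of them is at least $bN-Z$, for all $N$. Choose $t_0$ with $\sum_\ell\mu_{k\ell}(t_0)>0$ for all $k$, and apply this to the variables $\sum_\ell A_{u\ell}(t_0)$. We obtain the second of the bounds
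\begin{equation}\label{eq:compare}
|\Lambda^n(t)|\le C|F^n(t)|,\qquad |F^n(t)|\le C|\Lambda^n(t+t_0)|+Z/n,
\end{equation}
while the first is immediate from the definition.

\subsection{Restarting the Epidemic}\label{sec:restart}

Fix a level $\zeta>0$. In either the full or the base epidemic, let $\theta$ be the first time at which at least $\zeta n$ vertices have been infected. On $\{\theta<\infty\}$ put $S=\{v:T_v<\theta\}$, so that $|S|\le\zeta n$. The \emph{history} consists of $\theta$, $S$, and the infection times and clocks of the vertices in $S$. Given the history, the clocks outside $S$ have their original law.

The \emph{restarted initial condition} makes $U^0\cup S$ immune. It imports any other vertex $v$ at the earliest of the times $T_u+w_{uv}$, over base neighbors $u\in S$, and $t_v$, if $v\in U^1$, provided this time is finite. It is a function of the history, and all its importation times are at least $\theta$. By Lemma~\ref{lem:local}(a), if the original size is $o(n)$, then for large $n$ the new size is at most $\eps(\zeta)n$, where $\eps(\zeta)\to0$ as $\zeta\to0$.

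Let $\beta_n'$ be the incidence of the base epidemic run from this condition with the same clocks. It infects no vertex earlier than the original epidemic does. It infects at the original time every vertex outside $S$ whose entry point lies in $S$ or was imported, because a lineage that has left $S$ never returns to it.

\section{Estimates Valid for Every Base}\label{sec:bounds}

\subsection{Approximate Equations}

Let $\Psi^r$ be defined like $\Psi$ in \eqref{eq:F}, with $d_r$ in place of $d$. Then $\Psi^r\uparrow\Psi$ on continuous non-decreasing functions. Let $F^{n,r}_k(t)$ be the contribution to $F_k^n(t)$ of the vertices whose entry point was infected by a hit and whose lineage has at most $r$ edges.

\begin{lemma}\label{lem:approx}
For any initial conditions and any fixed $r$, uniformly in $t$,
\begin{gather}
\Lambda^n(t)=(F^n*\mu)(t)+\op,\qquad I^n_k(t)=F^n_k(t)-\int_{(0,\infty)} F^n_k(t-x)\,\P(P_u\in dx)+\op,\label{eq:conv}\\
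F^{n,r}(t)\le\Psi^r[\Lambda^n](t)+\op,\label{eq:upper}
\end{gather}
where $u$ has label $k$. If the initial conditions have size $o(n)$, then also
\begin{equation}\label{eq:lower}
F^n(t)\ge\Psi^r[\Lambda^n](t)-\op .
\end{equation}
\end{lemma}

\begin{proof}
Up to an error $O(1/n)$, both claims in \eqref{eq:conv} say that $\frac1n\sum_{u\in V_k}f(t-T_u,P_u)$ is uniformly close to $\frac1n\sum_{u\in V_k}\bar f(t-T_u)$. Here $f$ is bounded, monotone in each argument and zero for negative times, and $\bar f(x)=\E f(x,P_u)$. Split the i.i.d.\ sequence of periods, taken in order of infection, into blocks of length $\lceil\eps n\rceil$. By the Glivenko--Cantelli theorem, the average of $f(x,\cdot)$ over each block is $\bar f(x)+\op$, uniformly in $x$. The values $t-T_u$ decrease along the sequence. Replacing them by the first or the last value of their block gives upper and lower bounds, and the difference between these telescopes to $O(\eps)+\op$. This proves \eqref{eq:conv}.

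Next let $\phi=(\phi_\ell)$ be a vector of non-increasing functions from $[0,\infty)$ to $[0,C]$. Let $\Xi^n_k(\phi)$ be $1/n$ times the number of $v\in V_k$ for which some $u$ with $d_r(u,v)<\infty$ has $X_u\le\phi_{k(u)}(d_r(u,v))$. By Lemma~\ref{lem:local}(b), it converges in probability to
\[
\Xi_k(\phi)=\E\Big[\1_{k(o)=k}\Big(1-\exp\Big\{-\sum_v\phi_{k(v)}(d_r(v,o))\Big\}\Big)\Big].
\]
We claim that the convergence is uniform in $\phi$. Choose $m$ with $\P(|B_r(o)|>m)\le\eps$, and consider the finite measure $\E[\1_{|B_r(o)|\le m}\sum_v\1_{d_r(v,o)\in\,\cdot}]$ on $[0,\infty)$. There are finitely many pairs $\phi^-\le\phi^+$ of step functions, each pair at $L^1$-distance at most $\eps$ under this measure, such that every $\phi$ lies between the members of some pair. Since $\Xi^n$ and $\Xi$ are monotone and $\Xi_k(\phi^+)-\Xi_k(\phi^-)\le2\eps$, the claim follows.

We may therefore take the random function $\phi(x)=\Lambda^n(t-x)$, for which $\Xi(\phi)=\Psi^r[\Lambda^n](t)$. Every vertex counted by $F^{n,r}(t)$ is counted by $\Xi^n(\phi)$. Every vertex counted by $\Xi^n(\phi)$ is infected by time $t$ unless it lies in $B_r(U^0)$. With Lemma~\ref{lem:local}(a), this gives \eqref{eq:upper} and \eqref{eq:lower}.
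\end{proof}

\subsection{Growth of the Force of Infection}

The errors in Lemma~\ref{lem:approx} swamp the epidemic while it has size $o(n)$. For this phase we prove an inequality whose error corresponds to a bounded number of vertices. We start with its deterministic consequence.

\begin{lemma}\label{lem:renewal}
Let $a,h>0$, and let $\kappa(1),\dots,\kappa(\bar q)$ be non-negative matrices such that $\kappa_a=\sum_qe^{-aqh}\kappa(q)$ is irreducible and $\spr\kappa_a>1$. There is $C<\infty$ with the following property. If $g:\R\to\R_+^K$ is non-decreasing, $b\ge0$, and
\[
g(t)\ge\sum_q g(t-qh)\kappa(q)-b\1\qquad\text{for all }t\le t',
\]
then $|g(t)|\le C\big(b+e^{-a(t'-t)}|g(t')|\big)$ for all $t\le t'$.
\end{lemma}

\begin{proof}
Let $H=\bar qh$, and let $\mathbf v>0$ satisfy $\mathbf v\kappa_a=(1+\eps)\mathbf v$ with $\eps>0$. Put $y=|g(t)|$ and $t_1=t+(K+1)H$. We may assume that $t_1\le t'$ and that $y\ge C_0b$ for a large constant $C_0$, since otherwise the claim is trivial. Some coordinate of $g(t)$ is at least $y/K$. Applying the hypothesis along paths of length less than $K$ in the support of $\kappa_a$ gives $g(t_1-H)\ge cy\mathbf v$, where $c>0$ does not depend on $C_0$ once $C_0$ is large.

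We claim that $g(u)\ge cy\,e^{a(u-t_1)}\mathbf v$ for $t_1-H\le u\le t'$. For $u\le t_1$ this follows from monotonicity. If $u>t_1$ and the claim holds up to $u-h$, then
\[
g(u)\ge(1+\eps)cy\,e^{a(u-t_1)}\mathbf v-b\1\ge cy\,e^{a(u-t_1)}\mathbf v,
\]
provided $\eps cC_0\mathbf v\ge\1$. Taking $u=t'$ completes the proof.
\end{proof}

Let $\Rn>1$ and $a\in(0,\lambda)$. Define $\Gamma^{r,m}$ like $\Gamma$ in \eqref{eq:Gamma}, but with $d_r$ in place of $d$ and with the sum restricted to those $v$ that satisfy $|B_{2r}(v)|\le m$. This sum has at most $m$ terms. As $m\to\infty$ and then $r\to\infty$, the Laplace transform of $\Gamma^{r,m}$ at $a$ tends to $M(a)$, and $\spr M(a)>1$. We can therefore fix $r$, $m$, then $h$, $\bar q$, and finally $\eps>0$, so that the matrices
\begin{equation}\label{eq:kappa}
\kappa_{\ell j}(q)=(1-\eps)\big(\Gamma_{\ell j}^{r,m}(qh)-\Gamma^{r,m}_{\ell j}((q-1)h)-\eps\big)_+
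\end{equation}
satisfy the hypothesis of Lemma~\ref{lem:renewal}.

\begin{proposition}\label{prop:growth}
Let $\Rn>1$ and $a\in(0,\lambda)$. There are $\delta>0$ and $C<\infty$ such that, for any initial conditions of size $o(n)$,
\[
|\Lambda^n(t)|\le Ce^{-a(t'-t)}+Z/n\qquad\text{for all }t\le t'\text{ with }|\Lambda^n(t')|\le\delta .
\]
\end{proposition}

\begin{proof}
Let $N_\ell(t)$ be the number of hits on label $\ell$ by time $t$. With high probability $N_\ell(t)\le2\delta n$ whenever $|\Lambda^n(t)|\le\delta$. By the strong law for the Poisson process,
\begin{equation}\label{eq:hits}
N_\ell(t)\ge(1-\eps)n_\ell\Lambda^n_\ell(t)-Z .
\end{equation}

Go through the vertices $x^\ell_i$ with $i\le2\delta n$ in the lexicographic order of $(i,\ell)$, without regard to the epidemic. Call $x=x^\ell_i$ \emph{fresh} if $|B_{2r}(x)|\le m$ and $B_r(x)$ is disjoint from $U^0$ and from the $r$-balls of all earlier fresh vertices. If $x$ is fresh, reveal the clocks in $B_r(x)$ and put
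\[
A^{\ell,i}_j(t)=\sum_{v\in B_r(x)}A_{vj}\big(t-d_r(x,v)\big).
\]
Otherwise put $A^{\ell,i}_j=0$. These functions are non-decreasing and bounded by $m\max W_{k\ell}$. For a fresh $x$ we have $T_v\le h^\ell_i+d_r(x,v)$, and the balls of fresh vertices are disjoint. Hence
\begin{equation}\label{eq:fresh}
n\Lambda^n_j(t)\ge\sum_\ell\sum_{i\le N_\ell(t)}A^{\ell,i}_j(t-h^\ell_i)\ge\sum_{\ell,q}\ \sum_{i\le N_\ell(t-qh)}\Big(A^{\ell,i}_j(qh)-A^{\ell,i}_j((q-1)h)\Big)
\end{equation}
whenever $|\Lambda^n(t)|\le\delta$.

We now bound the conditional mean of the last summand, given all that was revealed before $x^\ell_i$. The vertex $x_i^\ell$ is uniform in $V_\ell$. Among the vertices with $|B_{2r}(x)|\le m$, at most $2K\delta mn+o(n)$ fail to be fresh, and the clocks around a fresh vertex have not been seen. Also, $d_r(x,v)$ is independent of $P_v$. By local convergence, applied at the vertex $v$,
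\[
\frac1n\sum_{v\in[n]}\ \sum_{x\in V_\ell:\,|B_{2r}(x)|\le m}\E\,\mu_{k(v)j}\big(t-d_r(x,v)\big)\to\Gamma^{r,m}_{\ell j}(t).
\]
So for small $\delta$ and large $n$ the conditional mean is at least
$\frac n{n_\ell}\big(\Gamma^{r,m}_{\ell j}(qh)-\Gamma^{r,m}_{\ell j}((q-1)h)-\frac\eps2\big)$.
The sum of the first $N$ summands is therefore at least $\frac n{n_\ell}\frac{\kappa_{\ell j}(q)}{1-\eps}N-Z$, for all $N\le2\delta n$. Inserting this and \eqref{eq:hits} into \eqref{eq:fresh}, we get
\[
n\Lambda^n(t)\ge\sum_q n\Lambda^n(t-qh)\kappa(q)-Z\1\qquad\text{whenever }|\Lambda^n(t)|\le\delta .
\]
Now apply Lemma~\ref{lem:renewal}.
\end{proof}

\section{Law of Large Numbers for the Final Size}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
Let $z^*$ be a limit in distribution of $F^n(\infty)$ along a subsequence. We first show that $z^*=\Phi(z^*)$ almost surely. Letting $t$, $n$ and $r$ tend to infinity in this order in \eqref{eq:conv} and \eqref{eq:lower} gives $z^*\ge\Phi(z^*)$. Since $\Phi_k(z)\ge\rho_k(1-e^{-(z\mu(\infty))_k})$, irreducibility shows that either $z^*=0$ or all its coordinates are positive.

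In the second case, fix a rational $x>0$ and work on the event that $\min_\ell\Lambda^n_\ell(\infty)>x$. Let $\phi$ be the constant function $\Lambda^n(\infty)$, and consider an infected vertex $v\notin B_r(U^1)$ that is not counted by $\Xi^n(\phi)$. Its lineage has more than $r$ edges. So the set $\{u:d_r(u,v)<\infty\}$ has more than $r$ elements, and all their thresholds exceed $x$. By Lemma~\ref{lem:local}(b), the fraction of such $v$ is at most $e^{-rx}+\op$. Letting $n$ and then $r$ tend to infinity gives $z^*\le\Phi(z^*)$.

The map $\Phi$ is monotone, and $\Phi(cz)>c\,\Phi(z)$ for $z>0$ and $0<c<1$. If $z$ and $z'$ are positive solutions and $c=\min_kz'_k/z_k<1$, then $z'\ge\Phi(cz)>cz$, which is a contradiction. So there is at most one non-zero solution. For such a solution, $y=z\mu(\infty)$ satisfies $y<yM(0)$, because $1-e^{-x}<x$ for $x>0$. This forces $\Rn>1$, which proves (i).

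Now let $\Rn>1$. If $|\Lambda^n(\infty)|\le\delta$, we can let $t'\to\infty$ in Proposition~\ref{prop:growth}. Together with \eqref{eq:compare}, this shows that at most $Z$ vertices are infected. An epidemic with $\lfloor\sqrt n\rfloor$ imported cases therefore has non-zero limit points, so a non-zero solution $z$ exists. This proves (ii).

For (iii), explore the network around the seed up to a fixed depth. The numbers of shortcuts are asymptotically independent and Poisson, and their endpoints are uniform within their labels. By Lemma~\ref{lem:local}(a), the base balls around these endpoints are disjoint with high probability. So the network converges locally to the limit described before the theorem. The probability that at least $j$ vertices are infected thus converges to the corresponding probability in the limit. By (ii), letting $j\to\infty$ gives $\P(\mathcal O_n)\to\pi$. In the limit network, the copies of $G$ reached by the epidemic form a multi-type branching process. By mass transport its mean matrix has entries $\rho_\ell^{-1}M_{\ell j}(0)\rho_j$, so it is irreducible and supercritical, and $\pi>0$.
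\end{proof}

\section{Law of Large Numbers for the Trajectory}\label{sec:curve}

\subsection{Reduction to the Remote Past}

Let Assumption~\ref{ass:malthus} hold, and consider initial conditions of size $o(n)$. Fix $a\in(0,\lambda)$, and take $\delta$ as in Proposition~\ref{prop:growth} and smaller than $|z\mu(\infty)|$. Let $\sigma$ be the first time at which $|\Lambda^n|=\delta$. By Theorem~\ref{thm:final} and \eqref{eq:conv}, the events $\mathcal O_n$ and $\{\sigma<\infty\}$ agree with high probability. On the latter, Proposition~\ref{prop:growth} and \eqref{eq:compare} give
\begin{equation}\label{eq:past}
|\Lambda^n(\sigma+t)|+|F^n(\sigma+t)|\le Ce^{at}+Z/n\qquad\text{for all }t\in\R .
\end{equation}
For a small level $\zeta$, let $\theta$ and $S$ be as in Section~\ref{sec:restart}. By \eqref{eq:compare} and \eqref{eq:past} there is $L=L(\zeta)<\infty$ such that, with high probability on $\{\sigma<\infty\}$,
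\begin{equation}\label{eq:window}
\sigma-L\le\theta\le\sigma .
\end{equation}
Let $D_n(\zeta,t)$ be the fraction of vertices that are infected by time $\sigma+t$ and have their entry point in $S$.

\begin{lemma}\label{lem:criterion}
The LLN holds if, for all $t\ge0$ and $\eps>0$,
\begin{equation}\label{eq:criterion}
\lim_{\zeta\to0}\limsup_{n\to\infty}\P\big(\sigma<\infty,\ D_n(\zeta,t)>\eps\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We may pass to a subsequence along which $\P(\sigma<\infty)$ is bounded away from $0$, and condition on this event. By Helly's theorem and equicontinuity, we may assume that $(F^n,\Lambda^n)(\sigma+\cdot)$ converges in distribution to a pair $(F^*,\Lambda^*)$. The topology is convergence at continuity points in the first coordinate, with $F^*$ taken right-continuous, and locally uniform convergence in the second. By \eqref{eq:past}, \eqref{eq:conv} and \eqref{eq:lower}, almost surely
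\[
F^*(-\infty)=0,\qquad|\Lambda^*(0)|=\delta,\qquad\Lambda^*=F^**\mu,\qquad F^*\ge\Psi[\Lambda^*].
\]

For the reverse inequality, fix $t\in\R$ and consider a vertex infected by time $\sigma+t$ whose entry point is not in $S$. By \eqref{eq:window} its lineage has delay at most $L+|t|$. Either the lineage has more than $r$ edges, or the vertex lies in $B_r(U^1)$, or it is counted by $F^{n,r}(\sigma+t)$. By Lemma~\ref{lem:local} and \eqref{eq:upper},
\[
F^n_k(\sigma+t)\le\Psi^r_k[\Lambda^n](\sigma+t)+\alpha(r,L+|t|)+D_n(\zeta,|t|)+\op .
\]
The map $\Psi^r$ is continuous under bounded, locally uniform convergence, and $\Psi^r\le\Psi$. Let $n\to\infty$, then $r\to\infty$ using \eqref{eq:alpha}, and then $\zeta\to0$ using \eqref{eq:criterion}. We obtain $F^*(t-)\le\Psi[\Lambda^*](t)$ almost surely.

It follows that $F^*=\Psi[\Lambda^*]$ almost everywhere, so $(\Psi[\Lambda^*],\Lambda^*)$ solves \eqref{eq:F}--\eqref{eq:Lambda}. By Proposition~\ref{prop:curve}, $F^*=F(t_\delta+\cdot)$, where $t_\delta$ is the unique time with $|\Lambda(t_\delta)|=\delta$. As this limit is deterministic and continuous, $F^n(\sigma+t)\to F(t_\delta+t)$ in probability for each $t$. By Theorem~\ref{thm:final} this also holds at $t=\infty$, and by monotonicity it holds uniformly on $\R$. Since $|F|$ is strictly increasing, $\tau_n-\sigma\to-t_\delta$. This gives \eqref{eq:LLN} for $F^n$, and \eqref{eq:conv} gives it for $I^n$.
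\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

Truncation and local convergence give $\chi(s)\le\liminf_n\chi_n(s)<\infty$, so Assumption~\ref{ass:malthus} holds. Take $a\in(s,\lambda)$, and work on $\{\sigma<\infty\}$. We first show that
\begin{equation}\label{eq:times}
e^{a\sigma}\le\frac{Zn}{J_n},\qquad e^{a(\sigma-h^\ell_i)}\le\frac{Zn}i\quad\text{for all $\ell$ and $i$.}
\end{equation}

For the first bound we may assume that $J_n\to\infty$ or that $J_n$ is constant. If $J_n\to\infty$, apply \eqref{eq:past} at time $0$, where $|F^n(0)|=J_n/n$. If $J_n$ is constant, apply \eqref{eq:past} at the time $T_{(j)}$ of the $j$th infection. For a large fixed $j$ this gives $e^{a(\sigma-T_{(j)})}\le Cn$ with probability close to one. When it is finite, $T_{(j)}$ is at most the sum of the finite delays within network distance $j$ of the seeds. This sum is bounded in probability, by local convergence of the network.

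For the second bound, $|\Lambda^n(h^\ell_i)|\ge y^\ell_i/n\ge(i/2-Z)/n$ when $h_i^\ell<\infty$. So \eqref{eq:past} gives the claim for all $i$ beyond an index that is bounded in probability. For smaller $i$ it follows from the first bound, as $h_i^\ell\ge0$.

Let $R(x)=\sum_ve^{-sd(x,v)}$. At most $R(x)e^{s(\sigma+t-T_x)}$ vertices with entry point $x$ are infected by time $\sigma+t$. Before time $\theta$ we have $|\Lambda^n|\le C\zeta$, so with high probability there are at most $C\zeta n$ hits before $\theta$. By \eqref{eq:times},
\[
D_n(\zeta,t)\le Ze^{st}\bigg[\frac1n\sum_{x\in U^1}R(x)\Big(\frac n{J_n}\Big)^{s/a}+\frac1n\sum_\ell\sum_{i\le C\zeta n}R(x^\ell_i)\Big(\frac ni\Big)^{s/a}\bigg],
\]
where $Z$ does not depend on $\zeta$. The seeds are uniform in $[n]$, the $x^\ell_i$ are uniform in $V_\ell$, and both are independent of the clocks. So each $R(\cdot)$ above has mean at most $C\chi_n(s)$. Since $s<a$, the bracket has mean at most $C(J_n/n)^{1-s/a}+C\zeta^{1-s/a}$. This proves \eqref{eq:criterion}. \qed

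\subsection{Proof of Theorem~\ref{thm:threshold}}

\begin{proof}[Proof of (i)]
Take $a\in(\lambda_c,\lambda)$ and suppose that \eqref{eq:criterion} fails. Then there are $t\ge0$, $\eps>0$ and arbitrarily small $\zeta<\eps/2$ such that $\P(\sigma<\infty,D_n(\zeta,t)>\eps)>\eps$ for infinitely many $n$. Restart the epidemic at level $\zeta$. On this event,
\[
\beta'_n(\sigma+t)\ge D_n(\zeta,t)-\zeta\ge\eps/2 .
\]
Moreover $\beta'_n\le|F^n|$, and $\beta_n'$ vanishes before $\theta\ge\sigma-L$. From time $\sigma-L$ on, the term $Z/n$ in \eqref{eq:past} is with high probability smaller than the exponential term. Hence $\beta'_n(\sigma+t')\le2Ce^{at'}$ for all $t'$, where $C$ does not depend on $\zeta$.

So with probability at least $\eps/2$, the function $\beta'_n$ satisfies \eqref{eq:attain} with $u=\sigma+t$ and $c=\min\{\eps/2,e^{-at}/(2C)\}$. For some value of the history, the conditional probability that \eqref{eq:attain} holds for some $u$ is at least $c$. This value defines a deterministic initial condition of size at most $\eps(\zeta)n$ for which \eqref{eq:attain} has probability at least $c$. As $c$ does not depend on $\zeta$, a diagonal sequence with $\zeta\to0$ shows that $a$ is attainable. This contradicts $a>\lambda_c$, so Lemma~\ref{lem:criterion} applies.
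\end{proof}

\begin{proof}[Proof of (ii)]
Let $a>\lambda$ be attainable, with constant $c$. Restart the corresponding base epidemic at a level $\zeta<c/2$. On the event \eqref{eq:attain} we have $\theta\le u\le\theta+L$, where $L=a^{-1}\log(1/(c\zeta))$. Fix a history for which this event has conditional probability at least $c$, and shift time by $\theta$. For infinitely many $n$ we obtain an initial condition of size at most $\eps(\zeta)n$ such that, with probability at least $c$, there is $u\in[0,L]$ with
\begin{equation}\label{eq:surge}
\beta'_n(u)\ge c/2,\qquad\beta'_n(t)\le c^{-1}e^{-a(u-t)}\quad\text{for }t\le u .
\end{equation}

Run the full epidemic from this condition. Vertices with an imported entry point are counted by $\beta_n'$, and up to time $L$ all lineages have delay at most $L$. By \eqref{eq:upper} and \eqref{eq:alpha}, $F^n_k(t)\le\beta'_n(t)+\Psi_k[\Lambda^n](t)+\op$ uniformly in $t\le L$. Convolving with $\mu$ and using $1-e^{-x}\le x$, we get
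\begin{equation}\label{eq:linear}
\Lambda^n(t)\le\int_0^\infty\Lambda^n(t-x)\,d\Gamma(x)+\big(C\beta'_n(t)+\op\big)\1,\qquad t\le L .
\end{equation}
Since $a>\lambda$, there are $\mathbf v>0$ and $\vartheta<1$ with $\mathbf vM(a)=\vartheta\mathbf v$. On the event \eqref{eq:surge}, let $\Theta$ be the least number such that $\Lambda^n(t)\le\Theta e^{-a(u-t)}\mathbf v$ for all $t\le u$. It is finite because $\Lambda^n$ vanishes at negative times. By \eqref{eq:linear}, $\Theta\le\vartheta\Theta+C+e^{aL}\op$, with $C$ independent of $\zeta$.

Taking a diagonal sequence with $\zeta\to0$, we find initial conditions of size $o(n)$ with the following property. For infinitely many $n$, with probability at least $c/2$, there is $u$ such that
\[
|F^n(u)|\ge c/2\qquad\text{and}\qquad|\Lambda^n(u-x)|\le Ce^{-ax}\quad\text{for all }x\ge0 .
\]
By Theorem~\ref{thm:final}, $\mathcal O_n$ holds with high probability on this event. Suppose the LLN holds. Then $u-\tau_n\ge t_*$ with high probability on this event, for a constant $t_*$, and $\Lambda^n(\tau_n+\cdot)\to\Lambda$ uniformly by \eqref{eq:conv}. Hence $|\Lambda(t_*-x)|\le Ce^{-ax}$ for all $x\ge0$. But $\Lambda(t)\le\int\Lambda(t-x)\,d\Gamma(x)$, so the least $\Theta$ with $\Lambda(t_*-x)\le\Theta e^{-ax}\mathbf v$ for all $x\ge0$ satisfies $\Theta\le\vartheta\Theta$. Thus $\Lambda(t_*)=0$, contradicting Proposition~\ref{prop:curve}.
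\end{proof}

\section{Bounds on the Threshold}\label{sec:examples}

Although $\lambda_c$ is defined through the finite graphs, it can be bounded in terms of their local limit. Let $N(t)$ be the expected number of vertices $v$ with $d(o,v)\le t$, conditioned on the labeled graph $(G,o)$.

\begin{lemma}\label{lem:lambdac}
Suppose that $\chi(s)<\infty$ for some $s$, and that $\E\deg(o)^p<\infty$ for some $p\in(1,\infty)$. Then
\[
\lambda_c\le\Big(\frac p{p-1}\Big)^2\liminf_{t\to\infty}\frac1t\log\|N(t)\|_p .
\]
\end{lemma}

\begin{proof}
Let $a$ be attainable with constant $c$. Fix a large $t$, and restart the base epidemic at the level $\zeta=2c^{-1}e^{-at}<c$. On the event \eqref{eq:attain} we have $\theta\le u\le\theta+t$. So $\E[\beta_n(\theta+t);\theta<\infty]\ge c^2$ for infinitely many $n$.

A vertex $v\notin S$ infected by time $\theta+t$ is the end of a self-avoiding path that avoids $S$, has delay at most $t$, and starts in $U^1$ or next to $S$. Discard $v$ if this path has more than $r$ edges, if $v\in B_r(U^1)$, or if $|B_{2r+2}(v)|>m$. The expected fraction discarded vanishes as $n$, $m$ and $r$ tend to infinity in this order. The remaining paths start at vertices $y$ with $|B_r(y)|\le m$ that belong to the set $S'$ of neighbors of those vertices of $S$ whose degree is at most $m$. Given the history, the expected number of their endpoints is at most
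\[
\sum_{y\in S'}\1_{|B_r(y)|\le m}\;\E\big|\{v:d_r(y,v)\le t\}\big| .
\]
The summand and the truncated degree are bounded local functions. By H\"older's inequality and local convergence, $|S'|/n\le\zeta^{1-1/p}\|\deg(o)\|_p+o(1)$, and the sum divided by $n$ is at most $(|S'|/n)^{1-1/p}\|N(t)\|_p+o(1)$. Hence
\[
c^2\le\zeta+C\zeta^{(1-1/p)^2}\|N(t)\|_p
\]
for all large $t$, which gives the claimed bound on $a$.
\end{proof}

Let $\chi^*(s)$ be the essential supremum of $\E[\sum_ve^{-sd(o,v)}\mid G,o]$. Then $\chi(s)\le\chi^*(s)$ and $N(t)\le e^{st}\chi^*(s)$. When the degrees are bounded, letting $p\to\infty$ in the lemma shows that
\begin{equation}\label{eq:star}
\chi^*(s)<\infty\quad\Longrightarrow\quad\lambda_c\le s .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(i) The degrees are bounded by some $\Delta$. Contact times are positive, so summing over self-avoiding paths shows that $\chi^*(s)<\infty$ for large $s$. Let $s_0=\inf\{s>0:\chi^*(s)<\infty\}$. By \eqref{eq:star} it suffices to prove $\lambda>s_0$, and since $\lambda>0$ we may assume $s_0>0$.

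We claim that $\chi^*(s_0)=\infty$. Suppose not. For a vertex $x$, let $\mathcal C=\{v:d(x,v)\le t\}$, so that $\E|\mathcal C|\le e^{s_0t}\chi^*(s_0)$, and put
\[
\varphi_t(s)=\max_x\E\sum_{u\in\mathcal C,\ y\notin\mathcal C,\ u\sim y}e^{-s(d(x,u)+w_{uy})} .
\]
The maximum is over finitely many orbits. We have $\varphi_t(s_0)\le\Delta\max_x\E\sum_{y:d(x,y)>t}e^{-s_0d(x,y)}$, which is less than $1$ for large $t$. Fix such a $t$. By dominated convergence, $\varphi_t(s)<1$ for some $s\in(0,s_0)$.

Let $\chi^*_r$ be defined like $\chi^*$ with $d_r$ in place of $d$; it is finite. Split an optimal path from $x$ to a vertex outside $\mathcal C$ at its last exit from $\mathcal C$. Given $\mathcal C$ and its clocks, the clocks outside $\mathcal C$ have their original law. Therefore
\[
\chi^*_r(s)\le\max_x\E|\mathcal C|+\varphi_t(s)\chi^*_r(s).
\]
This bounds $\chi_r^*(s)$ uniformly in $r$, contradicting $s<s_0$, and the claim follows.

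By mass transport, the root lies in each orbit with positive probability, so $\chi\ge c\chi^*$. By monotone convergence, some entry of $M(s)$ tends to infinity as $s\downarrow s_0$. Since $M(s)$ is irreducible and monotone in $s$, so does $\spr M(s)$. Hence $\lambda>s_0$.

(ii) Let $J$ be the largest number of edges of a self-avoiding path from $o$ with delay at most $t$. Choose $b$ so large that $C\,\E e^{-b\xi}\le e^{-1}$ for all base contact times $\xi$. Then $\P(J\ge j)\le e^{bt-j}$. By the Cauchy--Schwarz inequality,
\[
\E N(t)^2\le\E|B_J(o)|^2\le\E|B_{\lceil2bt\rceil}(o)|^2+\sum_{j>2bt}\big(\E|B_j(o)|^4\big)^{1/2}e^{-j/4}=e^{o(t)} .
\]
So $\chi(s)<\infty$ for all $s>0$, and $\lambda_c=0$ by Lemma~\ref{lem:lambdac} with $p=2$.

(iii) A vertex infected by the base epidemic either lies in $B_r(U^1)$ or has a lineage with more than $r$ edges. By \eqref{eq:alpha} and Lemma~\ref{lem:local}, $\beta_n(\infty)\to0$ in probability, so $\lambda_c=0$.

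(iv) The delays along a self-avoiding path are independent, so
\[
\chi^*(s)\le1+\sum_{j\ge1}\Delta(\Delta-1)^{j-1}\Big(\frac\eta{\eta+\gamma+s}\Big)^j .
\]
This is finite for $s>s_0=\max\{0,(\Delta-2)\eta-\gamma\}$. On the other hand $M(s)\ge W\eta/(\eta+\gamma+s)$, so $\lambda\ge(W-1)\eta-\gamma$. As also $\lambda>0$, we have $\lambda>s_0$, and \eqref{eq:star} applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{An Example with Both Phases}\label{sec:tree}

Let $G_n$ be the complete binary tree of depth $H$, and $K=1$. Suppose that there is no recovery, that base contact times equal $1$, and that contact times on shortcuts are Exp$(1)$. Then $M(s)=W\chi(s)/(1+s)$.

A fraction at most $2^{-j}$ of the vertices lies at height $j$ above the leaves, and each of them has at most $2\cdot2^{(i+j)/2}$ vertices at distance $i$. A leaf has at least $2^{i-1}$ vertices at distance $2i$, for $i\le H$. Hence $\chi_n(s)$ is bounded for $s>\frac12\log2$, and $\chi(s)\to\infty$ as $s\downarrow\frac12\log2$. So $\lambda>\frac12\log2$ for every $W>0$, and by Theorem~\ref{thm:random} the LLN from a uniform seed always holds.

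Starting the base epidemic at the top of the tree shows that the rate $\log2$ is attainable, with $u=H$. Since $N(t)\le3\cdot2^t$, Lemma~\ref{lem:lambdac} gives $\lambda_c=\log2$. Put $W_c=(1+\log2)/\chi(\log2)$. By Theorem~\ref{thm:threshold}, the LLN holds for all initial conditions of size $o(n)$ if $W>W_c$, and not if $W<W_c$. Thus in a hierarchical network with weak random mixing, the placement of a vanishing fraction of cases can change the shape of the epidemic curve. By Theorem~\ref{thm:final} it cannot change the final size of an outbreak.

\subsection{The Force of Infection and Herd Immunity}

Suppose that the base has no edges and the epidemic is Markovian. Put $s_k=\rho_k-F_k=\rho_ke^{-\Lambda_k}$ and $x_k(t)=\int_{-\infty}^te^{-(\eta+\gamma)(t-u)}dF_k(u)$. Then \eqref{eq:Lambda} gives $\Lambda_k'=\eta\sum_\ell x_\ell W_{\ell k}$, and so
\[
s_k'=-\eta s_k\sum_\ell x_\ell W_{\ell k},\qquad x_k'=-(\eta+\gamma)x_k+\eta s_k\sum_\ell x_\ell W_{\ell k}.
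\]
These are the equations of \cite{BHI}. Corollary~\ref{cor:examples} shows that an outbreak from $o(n)$ seeds follows their trajectory out of the disease-free state. In \cite{BHI} the end of the epidemic is controlled by showing that it passes the herd immunity threshold. Here that role is played by the strict concavity of $\Phi$, which leaves the trajectory only one place to stop.

\subsection{Extensions}

Several questions remain open. We do not treat the boundary case $\lambda=\lambda_c$, or the trajectory when Assumption~\ref{ass:malthus} fails. Our proofs use compactness, so they give neither rates of convergence nor the limit law of $\tau_n$; both would need quantitative hypotheses on the base. It would also be natural to replace the SBM by a random matching of half-edges, or to let the density of shortcuts tend to zero with $n$.

\appendix
\section{Branching Process Results}

This appendix proves Proposition~\ref{prop:curve}.

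\subsection{One Type}

Let $(b_i)$ be a finite or infinite random sequence in $(0,\infty)$ whose intensity measure has no atoms, and let $\nu(s)=\E\sum_ie^{-sb_i}$. Suppose that $\nu(\lambda)=1$ and that $\nu(a)<\infty$ for some $a\in(0,\lambda)$. Consider the equation
\begin{equation}\label{eq:smooth}
1-f(t)=\E\prod_i\big(1-f(t-b_i)\big).
\end{equation}
Call a random variable $Y$ \emph{admissible} if it is finite, non-negative and not almost surely zero, and has the law of $\sum_ie^{-\lambda b_i}Y^{(i)}$, where the $Y^{(i)}$ are i.i.d.\ copies of $Y$, independent of $(b_i)$. The last condition says that $1-\E\exp\{-e^{\lambda t}Y\}$ solves \eqref{eq:smooth}. The following is \cite[Proposition~2.1 and Theorem~2.2]{ABM}, applied to the weights $e^{-b_i}$.

\begin{theorem}[Alsmeyer, Biggins and Meiners]\label{thm:ABM}
In this setting:
\begin{enumerate}[(a)]
\item If the sequence $(b_i)$ is almost surely finite, an admissible $Y$ exists.
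\item If an admissible $Y$ exists, then the non-decreasing solutions $f:\R\to[0,1]$ of \eqref{eq:smooth} that satisfy $f(-\infty)=0$ and take some value in $(0,1)$ are exactly the translates of $1-\E\exp\{-e^{\lambda t}Y\}$.
\end{enumerate}
\end{theorem}

When the base is supercritical our sequences can be infinite, so we need to extend (a).

\begin{lemma}\label{lem:admissible}
In this setting there is always an admissible $Y$ with $1-\E\exp\{-e^{\lambda t}Y\}\le Ce^{at}$ for all $t$.
\end{lemma}

\begin{proof}
Order the $b_i$ increasingly and keep the first $j$. The resulting transforms $\nu_j$ increase to $\nu$. Fix $j_0$ with $\nu_{j_0}(a)>1$. For $j\ge j_0$, the equation $\nu_j(\lambda_j)=1$ has a solution $\lambda_j\in(a,\lambda]$, and $\lambda_j\to\lambda$. Let $Y_j$ be admissible for the truncated sequence, and put $f_j(t)=1-\E\exp\{-e^{\lambda_jt}Y_j\}$. The number $\P(Y_j=0)<1$ is a fixed point of the generating function of the length of the truncated sequence. It is therefore the corresponding extinction probability, and does not increase with $j$. So for small $\delta$ we can scale all the $Y_j$ to have $f_j(0)=\delta$.

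Given $\eps>0$, if $\delta$ is small enough then $f_j(t)\ge(1-\eps)\E\sum_{i\le j_0}f_j(t-b_i)$ for all $t\le0$ and $j\ge j_0$. Round the $b_i$ up to a fine grid and drop the very large ones. Lemma~\ref{lem:renewal}, with $K=1$ and $b=0$, then gives $f_j(t)\le Ce^{at}$ uniformly in $j$. Hence the $Y_j$ are tight, and any limit point $Y$ satisfies the stated bound and $\E e^{-Y}=1-\delta$. Since $\sum_ie^{-ab_i}<\infty$ almost surely, equation \eqref{eq:smooth} passes to the limit by dominated convergence.
\end{proof}

\subsection{The Backward Branching Process}

Define a branching process with types in $[K]$ as follows. An individual of type $k$ samples $(G,o)$ conditioned on $k(o)=k$, together with its clocks. For every $v$ with $d(v,o)<\infty$ and every $j\in[K]$, it samples an independent Poisson process with intensity $\rho_j\,d\mu_{jk(v)}(x)$. For each point $x$ it has a child of type $j$ at age $d(v,o)+x$. Write $b_u$ for the birth time of an individual $u$, and $\E_k$ for the expectation when the ancestor has type $k$. With $f_k=F_k/\rho_k$, the exponential formula for Poisson processes shows that \eqref{eq:F}--\eqref{eq:Lambda} are equivalent to
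\begin{equation}\label{eq:multi}
1-f_k(t)=\E_k\prod_{u\text{ child of the ancestor}}\big(1-f_{k(u)}(t-b_u)\big),\qquad k\in[K].
\end{equation}

Let $\widetilde M_{kj}(s)$ be the expected sum of $e^{-sb_u}$ over the children of type $j$ of an ancestor of type $k$. Put $\mathsf X_{k\ell}(s)=\E[\1_{k(o)=k}\sum_{v:k(v)=\ell}e^{-sd(v,o)}]$. Then $\widetilde M_{kj}=\rho_k^{-1}(\mathsf X\hat\mu^T)_{kj}\rho_j$, while $M=\mathsf X^T\hat\mu$. So $\widetilde M(s)$ is irreducible and has the same spectral radius as $M(s)$.

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Let $\widetilde M_*$ be $\widetilde M$ without its first row and column. By irreducibility $\spr\widetilde M_*(\lambda)<1$. We can therefore fix $a\in(0,\lambda)$ with $\chi(a)<\infty$ and $\spr\widetilde M_*(a)<1$. Let $\mathcal L$ be the set of individuals of type $1$ that are the first of this type on their line of descent, not counting the ancestor. Summing over generations shows that $\E_k\sum_{u\in\mathcal L}e^{-ab_u}<\infty$ for all $k$, and that for $s\ge a$, in block notation,
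\[
\nu(s):=\E_1\sum_{u\in\mathcal L}e^{-sb_u}=\widetilde M_{11}+\widetilde M_{1*}(\mathrm{Id}-\widetilde M_*)^{-1}\widetilde M_{*1}.
\]
Inserting the right Perron vector of $\widetilde M(\lambda)$ gives $\nu(\lambda)=1$. The intensity of $(b_u)_{u\in\mathcal L}$ has no atoms, since $\mu$ is continuous. So Theorem~\ref{thm:ABM} and Lemma~\ref{lem:admissible} apply to this sequence. Let $Y$ be given by the lemma.

\emph{Existence.} Let $Y_k$ have the law of $\sum_{u\in\mathcal L}e^{-\lambda b_u}Y^{(u)}$ for an ancestor of type $k$, so that $Y_1$ has the law of $Y$. Put $f_k(t)=1-\E\exp\{-e^{\lambda t}Y_k\}$. Then
\begin{equation}\label{eq:line}
1-f_k(t)=\E_k\prod_{u\in\mathcal L}\big(1-f_1(t-b_u)\big),\qquad k\in[K],
\end{equation}
and conditioning on the first generation gives \eqref{eq:multi}. By Lemma~\ref{lem:admissible} and \eqref{eq:line}, $f_k(t)\le Ce^{at}$, so $Y_k$ is finite. By irreducibility $\mathcal L$ is non-empty with positive probability, so $Y_k$ is not almost surely zero. By monotone convergence, $F(\infty)$ is a non-zero solution of \eqref{eq:final}, and hence equals $z$.

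\emph{Uniqueness.} Let $(F,\Lambda)$ be any non-zero, non-decreasing solution with $F(-\infty)=0$. Take $r$, $m$, $h$, $\eps$ and $\kappa$ as in \eqref{eq:kappa}. In \eqref{eq:F}, replace $d$ by $d_r$ and keep only the at most $m$ vertices with $|B_{2r}(v)|\le m$. Whenever $|\Lambda(t)|$ is small enough, this gives
\[
\Lambda(t)\ge(1-\eps)\int_0^\infty\Lambda(t-x)\,d\Gamma^{r,m}(x)\ge\sum_q\Lambda(t-qh)\kappa(q).
\]
By Lemma~\ref{lem:renewal} with $b=0$, $|\Lambda(t)|\le Ce^{at}$. Since $\Lambda$ is continuous and $\chi(a)<\infty$, equation \eqref{eq:F} shows that $F$ is continuous and that $f_k(t)\le Ce^{at}$.

Iterate \eqref{eq:multi} for $j$ generations, stopping at the individuals of $\mathcal L$. The individuals of generation $j$ that have not been stopped change the expected product by at most $Ce^{at}\|\widetilde M_*(a)^{j-1}\|$, which tends to $0$. So $f$ satisfies \eqref{eq:line}. In particular $f_1$ is not identically zero, it solves \eqref{eq:smooth}, and by continuity it takes a value in $(0,1)$. By Theorem~\ref{thm:ABM}(b), $f_1$ is a translate of the function constructed above, and \eqref{eq:line} determines the other coordinates.
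\end{proof}

\end{document}
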